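\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Raise}{raise}
\newcommand{\dN}{\deg_{\mathrm N}}
\newcommand{\dS}{\deg_{\mathrm S}}
\newcommand{\dE}{\deg_{\mathrm E}}
\newcommand{\dW}{\deg_{\mathrm W}}
\newcommand{\CSR}{\textsf{\#cardinal signature realization}\xspace}
\newcommand{\NEO}{\textsf{\#nested Eulerian orientation}\xspace}

\title{Counting Triangulations of Fixed Cardinal Degrees:\\ Hardness from a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
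Two triangulations of a planar point set can agree, at every vertex, on the number of neighbors to the north, south, east, and west. Chambers, Ophelders, Schenfisch, and Sollberger proved that counting the triangulations with given such numbers is \#P-hard. We give a short proof of their theorem, via a reduction from counting Eulerian orientations of planar graphs that uses one gadget on seven points. The proof also shows that the north- and south-degrees alone make the problem hard.
\end{abstract}

\section{Introduction}

Each point of a finite set in $\mathbb R^2$ is labeled with the number of neighbors it must have above it, below it, to its left, and to its right. How hard is it to count the triangulations of the set that obey all the labels?

Without the labels, this is a classical problem. The triangulations of a point set can be counted in subexponential time~\cite{MM}, and counting those of a polygon with holes is \#P-hard~\cite{Epp}. The labeled version comes from topological data analysis. The verbose persistence diagram of a plane graph in one direction reveals how many neighbors precede each vertex in that direction~\cite{Belton}. The number of triangulations with given labels therefore measures how much a few directions leave undetermined.

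Chambers, Ophelders, Schenfisch, and Sollberger~\cite{COSS} introduced the labeled problem and showed that it is \#P-hard. Theirs is the only earlier proof that we know of. It encodes the vertex covers of a planar graph by a grid of tiles of seventeen types. The tiles are implemented by eleven gadgets of 16 to 18 vertices each. Each gadget needs a correctness argument, and an induction over the grid controls how neighboring gadgets interact.

We reduce instead from counting Eulerian orientations of planar graphs, which is already a problem about prescribed degrees. A vertex of the graph becomes a single point. An edge $uv$ becomes a \emph{switch}, a pentagon with two interior points whose two states give one northward edge either to $u$ or to $v$. The north-degree of a point then records an indegree, so no wires, turns, or crossings are needed. We build the point set from bottom to top, keeping unfinished vertices on the two sides of the convex hull as on two stacks. The reduction is parsimonious, its points are in general position, and every graph that obeys its labels triangulates the whole convex hull.

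Two ideas are taken from~\cite{COSS}: forcing convex hull edges by counting the edges in a halfplane, and shearing to handle additional directions. Our elementary observations about fans and crossing diagonals also appear there, as the convex path and triangle apex arguments. We prove all of these where we use them. Adding points one at a time outside the hull is familiar from placing triangulations~\cite{DRS} and from graph drawing~\cite{FPP}, and our nesting condition is the usual stack condition of book embeddings~\cite{BK}.

\section{Preliminaries}

A finite set $V\subset\mathbb R^2$ is in \emph{general position} if no three of its points are collinear and no two share an $x$- or $y$-coordinate. A \emph{plane straight-line (PSL) graph} on $V$ has pairwise noncrossing segments as edges. A \emph{triangulation of $V$} is an edge-maximal PSL graph on $V$. We write $\hull(V)$ for the boundary cycle of the convex hull of $V$, and $G[W]$ for the subgraph of $G$ induced by $W$. Euler's formula gives the following standard fact.

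\begin{property}\label{prop:euler}
Let $V$ be in general position, with $c\ge3$ vertices on $\hull(V)$. A PSL graph on $V$ is a triangulation of $V$ exactly when it has $3|V|-c-3$ edges. In that case it contains $\hull(V)$, and its bounded faces are triangles.
\end{property}

\begin{definition}[Cardinal Signature~\cite{COSS}]
For a vertex $w$ of a PSL graph, $\dN(w)$ and $\dS(w)$ count the neighbors of $w$ with larger and smaller $y$-coordinate, respectively. Likewise, $\dE(w)$ and $\dW(w)$ count those with larger and smaller $x$-coordinate. A \emph{cardinal signature} is a set $V$ in general position, together with prescribed values of these four degrees at every point. A \emph{realization} is a PSL graph on $V$ that attains the prescribed values.
\end{definition}

The problem \CSR asks for the number of realizations of a given signature, whose coordinates are rational numbers written in binary.

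\section{Saturated Prefixes}

A signature is \emph{saturated} if its south-degrees sum to $3|V|-c-3$. By Property~\ref{prop:euler}, all its realizations are then triangulations. The same count applies to any \emph{prefix} of $V$, by which we mean the set of its $k$ lowest points for some $k\geq 3$. This observation is from~\cite[Section~3]{COSS}.

\begin{lemma}[Forced Hulls]\label{lem:forced}
Let $T$ and $G$ be PSL graphs with the same south-degrees on a set $V$ in general position, and let $W$ be a prefix of $V$. If $T[W]$ is a triangulation of $W$, then so is $G[W]$. In particular, $G$ contains $\hull(W)$.
\end{lemma}

\begin{proof}
An edge has both endpoints in $W$ exactly when its upper endpoint is in $W$. Hence $T[W]$ and $G[W]$ both have $\sum_{w\in W}\dS(w)$ edges, and Property~\ref{prop:euler} applies.
\end{proof}

\section{\#P-Hardness of an Orientation Problem}

An orientation of a graph is \emph{Eulerian} if the indegree of every vertex is half its degree. Our starting point is the following result of Creed~\cite{Creed}. Guo and Williams~\cite{GW} showed that it holds even in the 4-regular case. As usual, \#P-hardness refers to polynomial-time Turing reductions.

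\begin{theorem}[\cite{Creed,GW}]\label{thm:eo}
Counting the Eulerian orientations of a planar multigraph whose degrees are all even is \#P-hard.
\end{theorem}

We first put the input in a form that can be processed with two stacks.

\begin{definition}[Nested Graph]
A \emph{nested graph} is a bipartite graph with classes $L$ and $R$ and no isolated vertices, together with an ordering of its edges in which no two vertices of the same class alternate. Here, distinct vertices $u$ and $u'$ \emph{alternate} if there are four edges, in increasing order, that are incident to $u,u',u,u'$, respectively.
\end{definition}

The problem \NEO asks for the number of Eulerian orientations of a nested graph whose degrees are all even.

\begin{lemma}\label{lem:nested}
\NEO is \#P-hard.
\end{lemma}

\begin{proof}
Take an instance of the problem in Theorem~\ref{thm:eo} and delete its isolated vertices. Subdividing an edge does not change the number of Eulerian orientations, so we may assume that the graph is simple. Compute a planar straight-line drawing on a polynomial-size grid~\cite{FPP}, and shear it so that the vertices have distinct heights. Draw a horizontal line through each vertex, and subdivide the edges wherever they cross these lines. Every edge now joins two consecutive lines. Number the lines from the bottom, and let $L$ and $R$ consist of the vertices on the odd and even lines, respectively.

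List the edges strip by strip from the bottom, reading the strips alternately from left to right and from right to left. Consider two vertices of the same class. If they lie on different lines, then all edges of the lower one precede all edges of the higher one. If they lie on the same line, then the two strips along that line meet them in opposite orders. Their edges thus form four possibly empty blocks in the pattern $u,u',u',u$. In neither case do they alternate.
\end{proof}

\section{Nested Graphs to Cardinal Signatures}

Fix a nested graph $H$ with $m$ edges and even degrees. In this section we construct a point set $V$, a triangulation $T(O)$ of $V$ for every orientation $O$ of $H$, and a signature $\sigma$.

\subsection{Raising the Roof}

We start from the three points $(-1,-1)$, $(0,0)$, and $(2,-2)$, and add points on top. The \emph{roof} is the upper boundary of the current convex hull. Throughout, all roof edges have slopes in $(-2,2)$, and there is a unique highest point, the \emph{peak}, which is not an end of the roof.

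\begin{construction}[Raise]
Let $l$ and $r$ be distinct roof vertices, with $l$ at or left of the peak and $r$ at or right of it. Consider the slopes in $(0,2)$ for which the line through $l$ has all other points strictly below it. They form a nonempty open interval, each end of which is $0$, $2$, or the slope of a roof edge at $l$. Let $s$ be its midpoint. Define $s'\in(-2,0)$ in the same way for $r$. The operation $\Raise(l,r)$ adds the point $z$ where the line of slope $s$ through $l$ meets the line of slope $s'$ through $r$.
\end{construction}

Each of $l$ and $r$ lies strictly below the other's line, so $z$ lies strictly between them in $x$-coordinate. All old points lie in the downward wedge of the two lines. Hence $z$ is the new peak, and the path $l,z,r$ replaces the part of the roof from $l$ to $r$. We call the replaced path the \emph{base}, and the polygon between the two paths the \emph{pocket}.

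The base vertices other than $l$ and $r$ lie strictly inside the triangle $lzr$. A line through two base vertices has $l$ and $r$ on or below it, and so has $z$ strictly above it. Thus $z$ sees the whole base. Segments between nonconsecutive base vertices lie outside the pocket, so the only triangulation of the pocket is the fan from $z$.

\subsection{The Switch}

Our only gadget is a pocket with two additional points; see Figure~\ref{fig:switch}.

\begin{construction}[Switch]
Suppose that $z$ has just been added over a base $u,a,b,v$, listed from left to right, in which $b$ is higher than $a$. Inside the triangle $zab$, add the points
\[
p=z+\varepsilon(2a+b-3z)\qquad\text{and}\qquad q=z+\varepsilon(a+2b-3z).
\]
Here $\varepsilon$ is the largest of $\frac14,\frac18,\dots$ for which $p$ and $q$ share two properties of $z$: they are higher than all points older than $z$, and they lie strictly above every line through two base vertices. The pocket together with $p$ and $q$ is a \emph{switch}.
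\end{construction}

Since $q-p=\varepsilon(b-a)$, the segment $pq$ is parallel to $ab$, with $p$ on the left. The points $p,q,z$ have increasing heights, and no three of the seven points are collinear.

\begin{figure}[t]
\centering
\newcommand{\switchframe}{%
\coordinate (u) at (-6,0); \coordinate (a) at (-3,1);
\coordinate (b) at (3,1.2); \coordinate (v) at (6,0.2);
\coordinate (z) at (0,7);
\coordinate (p) at (-0.6,3.44); \coordinate (q) at (0.6,3.48);
\draw[thick] (u)--(a)--(b)--(v)--(z)--cycle;
\draw (a)--(p)--(z)--(q)--(b) (p)--(q);}
\newcommand{\switchlabels}{%
\foreach \w in {u,a,b,v,z,p,q} {\fill (\w) circle (4pt);}
\foreach \w in {u,a,b,v} {\node[below] at (\w) {$\w$};}
\node[above] at (z) {$z$};
\node at (-1.02,3.85) {$p$}; \node at (1.02,3.89) {$q$};}
\begin{tikzpicture}[scale=0.52]
\switchframe
\draw[very thick,red] (p)--(u) (q)--(a) (z)--(b);
\switchlabels
\end{tikzpicture}\qquad
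\begin{tikzpicture}[scale=0.52]
\switchframe
\draw[very thick,blue] (z)--(a) (p)--(b) (q)--(v);
\switchlabels
\end{tikzpicture}
\caption{The states $S_u$ (left) and $S_v$ (right) of a switch. Their north- and south-degrees agree, except for the north-degrees of $u$ and $v$.}
\label{fig:switch}
\end{figure}

\begin{lemma}[Correctness of the Switch]\label{lem:switch}
Count only the edges in the interior of the pocket. Exactly two triangulations of a switch satisfy
\begin{equation}\label{eq:switch}
\dN(p)=2,\quad \dN(q)=1,\qquad \dS(p)=2,\quad \dS(q)=\dS(z)=3.
\end{equation}
Their sets of interior edges are
\[
S_u=\{zp,zq,pq,pa,qb\}\cup\{pu,qa,zb\},\qquad
S_v=\{zp,zq,pq,pa,qb\}\cup\{za,pb,qv\}.
\]
The vertices $(u,a,b,v)$ have north-degrees $(1,2,2,0)$ in $S_u$ and $(0,2,2,1)$ in $S_v$, and south-degree $0$ in both.
\end{lemma}

\begin{proof}
The triangles $zua$, $zap$, $zpq$, $zqb$, $zbv$ and the trapezoid $abqp$ tile the pocket. Split the trapezoid by $qa$, and flip $za$ to $pu$. The flip is possible because $p$ lies above the line $ua$ and below the line $uz$. This gives $S_u$, and the mirrored steps give $S_v$. Their degrees can be read off from the edge lists.

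Conversely, consider a triangulation that satisfies~\eqref{eq:switch}. The north-degrees force the edges $pq$, $zp$, and $zq$. The south-degrees then say that $p$ and $q$ each have two neighbors on the base, and that exactly one of $za$ and $zb$ is present.

Let $w$ and $w'$ be base vertices, with $w$ left of $w'$. Both lie below the line $pq$, and both $p$ and $q$ lie above the line $ww'$. Hence $ww'qp$ is a convex quadrilateral, whose diagonals $pw'$ and $qw$ cross. So every base neighbor of $p$ is at or left of every base neighbor of $q$.

If $zb$ is present, it separates $p$ and $q$ from $v$. Their base neighbors must then be $\{u,a\}$ and $\{a,b\}$, which gives $S_u$. If $za$ is present, it separates them from $u$. Their base neighbors must then be $\{a,b\}$ and $\{b,v\}$, which gives $S_v$.
\end{proof}

\subsection{Constructing the Vertex Set}

We build one switch for each edge of $H$, and identify each vertex of $H$ with a point when it is first needed.

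\begin{construction}[Vertex Set]\label{cons:points}
Process the edges of $H$ in order. For an edge $uv$ with $u\in L$ and $v\in R$, do the following.
\begin{enumerate}
\item If this is the first edge of $u$, identify $u$ with the current peak. Then perform $\Raise(u,r)$, where $r$ is the right neighbor of $u$ on the roof.
\item If this is the first edge of $v$, identify $v$ with the current peak. Then perform $\Raise(l,v)$, where $l$ is the left neighbor of $v$ on the roof.
\item Add $a=\Raise(u,v)$, then $b=\Raise(a,v)$, and then $z=\Raise(u,v)$. The last pocket has base $u,a,b,v$, with $b$ higher than $a$. Turn it into a switch.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:poly}
Construction~\ref{cons:points} is well defined and takes polynomial time.
\end{lemma}

\begin{proof}
Call a vertex of $H$ \emph{active} if it has been identified with a point and one of its edges has no switch yet. We claim that after each step, every active vertex is on the roof, strictly left of the peak if it is in $L$ and strictly right of the peak if it is in $R$. This makes all the raises legal.

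Steps~1 and~2 remove nothing from the roof, and leave the old peak on the required side. Step~3 removes only $a$, $b$, and the roof vertices strictly between $u$ and $v$. Suppose that one of the latter is an active vertex $u'$, say in $L$. Then $u'$ lies between $u$ and the peak, so it is higher than $u$ and was identified later. Now consider the first edge of $u$, the first edge of $u'$, the current edge, and a remaining edge of $u'$. These occur in this order, so $u$ and $u'$ alternate, a contradiction. The case $u'\in R$ is symmetric.

There are at most $5m$ raises. By induction, the slopes $s$ and $s'$ of the $t$-th raise are multiples of $2^{-t}$. Solving for $z$ therefore multiplies a common denominator of the roof coordinates by the integer $4^t(s-s')<4^{t+1}$. The ends of the roof are fixed and its slopes are bounded, so all coordinates are bounded. Hence roof vertices need $O(m^2)$ bits. The points $p$ and $q$ never lie on the roof. The conditions on $\varepsilon$ are strict linear inequalities of polynomial bit length that hold at $0$, so polynomially many halvings suffice.
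\end{proof}

The points constructed so far have distinct heights. One map now brings them into general position and makes the east- and west-degrees redundant.

\begin{lemma}[Flattening]\label{lem:flat}
Given rational points with distinct heights, we can find in polynomial time a rational $\delta>0$ such that the map $(x,y)\mapsto(y+\delta x+\delta^2y^2,\;y)$ preserves the orientation of every noncollinear triple, leaves no triple collinear, and makes the $x$-order equal to the $y$-order.
\end{lemma}

\begin{proof}
The orientation determinant $\Delta$ of a triple becomes $\delta\Delta+\delta^2\Delta'$. Up to sign, $\Delta'$ is the Vandermonde determinant of the three heights, so it is nonzero. The difference of two new $x$-coordinates is a polynomial in $\delta$ whose constant term is the difference of the heights. It suffices that each of these polynomials has the sign of its lowest-order nonzero coefficient. They have degree at most two and polynomial bit length, so this holds after polynomially many halvings of $\delta=1$.
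\end{proof}

Let $V$ be the image of our points under this map; the points keep their names. Let $V_0\subset V_1\subset\dots\subset V_n=V$, where $V_t$ consists of the points present after $t$ raises, including $p$ and $q$ if the $t$-th pocket is a switch. Heights are unchanged, so every $V_t$ is a prefix of $V$. Before flattening, each edge of $\hull(V_t)$ had the rest of $V_t$ strictly on one side, and no three points of a pocket were collinear. Flattening therefore preserves the cycles $\hull(V_t)$ and the triangulations of each pocket. In particular, Lemma~\ref{lem:switch} still applies.

\subsection{Constructing the Signature}

For any orientation $O$ of $H$, let $T(O)$ be the graph on $V$ that consists of
\begin{itemize}
\item the cycles $\hull(V_0),\dots,\hull(V_n)$;
\item the fan in every pocket that is not a switch; and
\item in the switch of each edge $uv$, the set $S_u$ if $O$ directs the edge toward $u$, and $S_v$ otherwise.
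\end{itemize}
The initial triangle and the first $t$ pockets tile the convex hull of $V_t$, so $T(O)[V_t]$ is a triangulation of $V_t$ for every $t$.

By Lemma~\ref{lem:switch}, reversing an edge of $O$ moves one unit of north-degree from its old head to its new head, and changes no other north- or south-degree. Hence there are functions $f$ and $g$ on $V$, independent of $O$, such that in $T(O)$,
\begin{equation}\label{eq:degrees}
\dS(w)=f(w)\qquad\text{and}\qquad \dN(w)=g(w)+\indeg_O(w).
\end{equation}
Here we set $\indeg_O(w)=\deg_H(w)=0$ if $w$ is not a vertex of $H$. Both functions can be computed from any one orientation. We define the signature $\sigma$ on $V$ by
\[
\dS=\dW=f\qquad\text{and}\qquad \dN=\dE=g+\tfrac12\deg_H .
\]
It is saturated, because $f$ is the south-degree function of a triangulation.

\section{Mapping Eulerian Orientations to Realizations}

It remains to show that the realizations of $\sigma$ are exactly the intended ones.

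\begin{lemma}\label{lem:bijection}
The map $O\mapsto T(O)$ is a bijection from the Eulerian orientations of $H$ to the realizations of $\sigma$.
\end{lemma}

\begin{proof}
The $x$- and $y$-orders of $V$ agree, so every graph on $V$ has $\dW=\dS$ and $\dE=\dN$. By~\eqref{eq:degrees}, $T(O)$ therefore realizes $\sigma$ if and only if $O$ is Eulerian. Distinct orientations give graphs that differ in some switch. So it suffices to show that every realization $G$ has the form $T(O)$.

Let $T$ be the triangulation of an arbitrary orientation. It has the same south-degrees as $G$. By Lemma~\ref{lem:forced}, $G$ is a triangulation of $V$ that contains every cycle $\hull(V_t)$. Thus $G$ triangulates each pocket, and it uses the fan in each pocket that is not a switch.

Now suppose that the $t$-th pocket is a switch. In both $G$ and $T$, all edges at $p$ and $q$ lie inside this pocket. The southward edges of $z$ end in $V_t$, so they also lie inside it, except for the two boundary edges $zu$ and $zv$. Neither $p$ nor $q$ is ever a peak, so neither is a vertex of $H$, and their north-degrees in $G$ equal those in $T$. Hence $G$, like $T$, satisfies~\eqref{eq:switch} in this switch. By Lemma~\ref{lem:switch}, it uses $S_u$ or $S_v$ there. Directing each edge of $H$ accordingly gives an orientation $O$ with $G=T(O)$.
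\end{proof}

By Lemmas~\ref{lem:poly} and~\ref{lem:flat}, $\sigma$ can be computed from $H$ in polynomial time. Lemmas~\ref{lem:nested} and~\ref{lem:bijection} now give the main theorem of~\cite{COSS}, with an additional restriction on the point set.

\begin{theorem}
\CSR is \#P-hard, even for saturated signatures on point sets whose $x$- and $y$-orders agree.
\end{theorem}

\section{Discussion}

Chambers et al.\ observe that shearing extends their result to degrees in any $d\ge4$ directions. Our instances use only north- and south-degrees, so the same idea covers any fixed set of $d\geq 2$ distinct rational directions. Choose a rational vector $e$ that is orthogonal to none of the directions, and that has positive inner product with one of them and negative inner product with another. Let $e^\perp$ be $e$ rotated clockwise by a right angle, and in Lemma~\ref{lem:flat} use the map $(x,y)\mapsto y\,e+(\delta x+\delta^2y^2)\,e^\perp$. For small $\delta$, each direction orders the points by increasing or by decreasing $y$, and both orders occur. Prescribing the degrees in the $d$ directions then amounts to prescribing $\dN$ and $\dS$.

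Our coordinates have polynomially many bits, and we have not tried to place the points on a grid of polynomial size. Also, every graph with even degrees has an Eulerian orientation, so all our signatures are realizable. The reduction therefore does not address the complexity of deciding whether a realization exists, a question raised in~\cite{COSS}.

\begin{thebibliography}{9}

\bibitem{Belton}
R.~L. Belton, B.~T. Fasy, R.~Mertz, S.~Micka, D.~L. Millman, D.~Salinas, A.~Schenfisch, J.~Schupbach, and L.~Williams.
Reconstructing embedded graphs from persistence diagrams.
\emph{Computational Geometry}, 90:101658, 2020.

\bibitem{BK}
F.~Bernhart and P.~C. Kainen.
The book thickness of a graph.
\emph{Journal of Combinatorial Theory, Series B}, 27(3):320--331, 1979.

\bibitem{COSS}
E.~Chambers, T.~Ophelders, A.~Schenfisch, and J.~Sollberger.
Counting triangulations of fixed cardinal degrees.
arXiv:2510.04870, 2025. Poster abstract in \emph{GD 2025}, LIPIcs 357, 46:1--46:4.

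\bibitem{Creed}
P.~Creed.
Sampling Eulerian orientations of triangular lattice graphs.
\emph{Journal of Discrete Algorithms}, 7(2):168--180, 2009. arXiv:cs/0703031.

\bibitem{FPP}
H.~de Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10(1):41--51, 1990.

\bibitem{DRS}
J.~A. De Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem{Epp}
D.~Eppstein.
Counting polygon triangulations is hard.
\emph{Discrete \& Computational Geometry}, 64:1210--1234, 2020.

\bibitem{GW}
H.~Guo and T.~Williams.
The complexity of planar Boolean \#CSP with complex weights.
\emph{Journal of Computer and System Sciences}, 107:1--27, 2020. arXiv:1212.2284, Section~3.

\bibitem{MM}
D.~Marx and T.~Miltzow.
Peeling and nibbling the cactus: Subexponential-time algorithms for counting triangulations and related problems.
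In \emph{SoCG 2016}, LIPIcs 51, 52:1--52:16.

\end{thebibliography}

\end{document}
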